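\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{mathpazo}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cube}{\{\pm1\}^{\ell}}

\title{Bregman near neighbor lower bounds without directed isoperimetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The main theorem of Abdullah and Venkatasubramanian on Bregman near neighbor search concerns a uniform divergence with asymmetry $\mu$. It says that a non-adaptive data structure answering $c$-approximate queries with $r$ probes needs $\Omega(dn^{1+\Omega(L/cr)})$ bits, where $L=\min(\mu,d/\log n)$. Their argument develops a hypercontractive inequality for a directed noise operator, using Fourier analysis in biased product spaces.

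We give a short, self-contained proof. The data points are random strings with wildcards, and a query fills in the wildcards of one of them. Two queries for the same point are then related by ordinary symmetric noise, and the bound follows from one second moment computation for a weighted sample of cells. The analytic input is the classical Bonami--Beckner inequality, whose proof takes a few lines and is included. The same argument covers every approximation factor $c\ge1$ and every constant success probability.
\end{abstract}

\section{Introduction}

A Bregman divergence, such as the Kullback--Leibler or Itakura--Saito distance, can be much larger in one direction than in the other. The largest ratio $\mu$ between the two directions, or a close relative of it, enters the guarantees of approximation algorithms for these divergences. Abdullah and Venkatasubramanian~\cite{AV} showed that it also enters lower bounds for approximate nearest neighbor (ANN) search. They modeled the asymmetry of the distance by an asymmetric noise operator, for which they needed a new isoperimetric inequality. This suggests a question:
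\begin{quote}
\emph{Does a lower bound for an asymmetric distance need asymmetric analysis?}
\end{quote}
We show that it does not, by giving an elementary proof of their theorem in the following explicit form. The model is defined in Section~\ref{sec:model}.

\begin{theorem}\label{thm:main}
Fix $\alpha,\beta\in(0,1]$. Let $n$ be sufficiently large in terms of $\alpha$ and $\beta$, and let $d\ge 200\ln n$. Let $D$ be a uniform Bregman divergence in $d$ dimensions with asymmetry $\mu$, let $c\ge1$, and let
\[
0<K\le\min\Bigl(\frac{\mu}{c},\frac{d}{\ln n}\Bigr).
\]
There is a distribution over $n$-point data sets and queries for which the following holds. If a non-adaptive data structure with $m$ cells of $w\le dn^{1-\beta}/(1+K)^2$ bits makes $r$ probes and returns a $c$-approximate nearest neighbor with probability at least $\alpha$, then
\[
mw\ \ge\ \frac{\alpha^2}{40}\,d\,n^{1+\gamma K/r},\qquad\text{where }\gamma=\frac{\alpha\beta}{3000}.
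\]
\end{theorem}

Taking $K=L/c$ with $L=\min(\mu,d/\log n)$ gives the bound $\Omega(dn^{1+\Omega(L/cr)})$ of \cite[Theorem~1.1]{AV}. The argument written out in \cite{AV} assumes that $\eps=\mu/c$ is below $1/100$, and ends with the prefactor $\eps d$ (see Section~6.1 and Theorem~8.1 there). Ours gives the prefactor $d$ in the whole stated range, including constant $c$ and large $\mu$.

The conditions on $d$ and $w$ make precise the standing assumptions of \cite{AV}: that $d\gg\log n$, and that $w=\mathrm{poly}(d,\log n)$ is small enough for the data to fill $n^{\Omega(1)}$ cells. Our condition on $w$ holds for all $\mu$ and $c$ in the usual setting $d,w=n^{o(1)}$. It also holds in any dimension if $\mu/c\le n^{o(1)}$ and $w\le dn^{1-\Omega(1)}$. Some such condition is necessary: when $w\le dn\le Kw$, storing the points verbatim and reading all of them would violate the bound.

\paragraph{ANN and Partial Match.}
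Our instance is at heart a Partial Match instance. Section~\ref{sec:comments} records what the proof gives for that problem, and for inputs confined to the two-valued Bregman cube of \cite{AV}.

\subsection{Overview of our approach.}
Like \cite{AV}, we use the cell sampling method of Panigrahy, Talwar and Wieder~\cite{PTW08}: if a small fraction of the table determines much of the data, then the table is large. The proof has three components.
\begin{itemize}
\item \textbf{A gap instance with wildcards} (Section~\ref{sec:hard}). Filling in a wildcard costs $1$, while contradicting a fixed symbol costs at least $\mu$. We can therefore afford about $\mu/c$ wildcards per fixed symbol. Asymmetry plays no role after this step.
\item \textbf{A weighted sample of cells} (Section~\ref{sec:sample}). We sample cells independently and add a few small sets of commonly probed cells. The queries that the sample can answer receive weights with mean $1$. One second moment bound shows that this weight is spread over the data points.
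\item \textbf{A counting argument} (Section~\ref{sec:lower}). By Cauchy--Schwarz, the sample recovers a constant fraction of the points, so it holds $\Omega(dn)$ bits.
\end{itemize}
No Fourier expansion, biased or directed hypercontractivity, shattering lemma or mutual information is needed.

\section{Related Work}

Abdullah, Moeller and Venkatasubramanian~\cite{AMV} gave Bregman ANN algorithms in low dimension, whose cost depends on a structure constant like $\mu$. The lower bound of \cite{AV} adapts the work of Panigrahy, Talwar and Wieder~\cite{PTW08} on Hamming ANN and Partial Match. A similar sampling argument appears earlier in the bound of Katz and Trevisan~\cite{KT} for locally decodable codes.

The closest general result is the robust expansion theorem of Panigrahy, Talwar and Wieder~\cite{PTW10}, from which we also take the device of attaching random labels to the data points. It allows adaptive probes and gives two inequalities. The first loses a polynomial factor in $r$, and its exponent cannot grow with $K$. The second is a communication bound, which leads to estimates of the shape $n^{\Omega(K/r)}$; these are sublinear when $r\gg K$. The $2^{\Omega(d/r)}$ bound of P\u{a}tra\c{s}cu~\cite{Pat} for Partial Match is of the second kind. Yin~\cite{Yin} gives simple and strong ANN bounds for algorithms that never err. Ahle and Knudsen~\cite{AK} prove further inequalities for directed noise, and apply them to hashing-based structures and to one or two probes.

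Section~\ref{sec:sample} draws on several known ideas. Removing an extremal ``core'' to make a set family spread out is standard in work on sunflowers~\cite{ALWZ,KZ}, and sunflowers have been applied to non-adaptive dynamic data structures~\cite{NR}. An exponential moment of the intersection of two random sets appears in the proof of the spread lemma by Mossel, Niles-Weed, Sun and Zadik~\cite{MNSZ}. We choose our cores by the first-order condition for a log-optimal portfolio~\cite{BC}. Interpolating between correlations, as in Corollary~\ref{cor:kernel}, is in the spirit of O'Donnell, Wu and Zhou~\cite{OWZ}. None of these results is used as a black box.

\section{Bregman Divergences And The Cell Probe Model}\label{sec:model}

Let $\phi$ be strictly convex and differentiable on an interval $I$. For $x,y\in I$ put
\[
D(x,y)=\phi(x)-\phi(y)-\phi'(y)(x-y)\ \ge\ 0 .
\]
The \emph{uniform} Bregman divergence on $I^d$ is the sum of this quantity over the coordinates, and we also call it $D$. A data point $p$ is a \emph{$c$-approximate nearest neighbor} of $q$ if $D(q,p)\le c\,D(q,p')$ for every data point $p'$.

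\paragraph{Asymmetry.}
The asymmetry $\mu$ is the largest value of $D(x,y)/D(y,x)$ over distinct $x,y\in I$. All we use is that, after scaling $\phi$, there are $a,b\in I$ with
\[
D(b,a)=1,\qquad D(a,b)\ge\mu .
\]
(If the supremum is not attained, any smaller value may serve as $\mu$.) Since $\phi'$ is monotone, it is bounded between $a$ and $b$. Hence $D(b,y)\to0$ as $y$ tends to $b$ along this segment.

\paragraph{The model.}
A data structure stores a list of $n$ points in $m$ cells of $w$ bits. It is \emph{non-adaptive} with $r\ge1$ probes if on query $q$ it reads a set $\Gamma(q)\subseteq[m]$ of at most $r$ cells that does not depend on the data. As in \cite{AV}, it must output the neighbor itself, given $q$ and the contents of these cells. Preprocessing and queries may share random coins. Our input distribution does not depend on the data structure, so by averaging we fix the coins once and for all.

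\section{Preliminaries on correlated strings}

Strings $q,q'\in\cube$ are \emph{$\delta$-correlated} if, independently in each coordinate, they share one uniform sign with probability $\delta$, and have independent uniform signs otherwise. For a function $H(q,q')$, let $S_\delta(H)$ be its mean over such pairs. Thus $S_0$ averages over independent pairs and $S_1$ over equal pairs. Norms and the notation $\E_q$ refer to the uniform measure. The standard proof of the following inequality is in Appendix~\ref{app}.

\begin{theorem}[Bonami--Beckner \cite{Bon,Bec}]\label{thm:bb}
For $\delta\in[0,1]$, functions $f,g:\cube\to[0,\infty)$ and $\delta$-correlated $q,q'$, we have $\E[f(q)g(q')]\le\|f\|_{1+\delta}\|g\|_{1+\delta}$.
\end{theorem}

Call $H$ \emph{completely positive} if it is a finite sum $\sum_j f_j(q)f_j(q')$ with all $f_j\ge0$.

\begin{corollary}\label{cor:kernel}
If $H$ is completely positive, $\kappa>0$ and $\delta=1/(1+2\kappa)$, then
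$S_\delta(H)^{1+\kappa}\le S_0(H)^{\kappa}\,S_1(H)$.
\end{corollary}
\begin{proof}
Let $\theta=\kappa/(1+\kappa)$, so that $\frac1{1+\delta}=\theta+\frac{1-\theta}2$. Theorem~\ref{thm:bb} and two uses of H\"older's inequality give
\[
S_\delta(H)\le\sum_j\|f_j\|_{1+\delta}^2\le\sum_j\|f_j\|_1^{2\theta}\|f_j\|_2^{2(1-\theta)}
\le\Bigl(\sum_j\|f_j\|_1^2\Bigr)^{\theta}\Bigl(\sum_j\|f_j\|_2^2\Bigr)^{1-\theta}.
\]
The last two sums are $S_0(H)$ and $S_1(H)$.
\end{proof}

\section{A Hard Input Distribution}\label{sec:hard}

Set
\[
\ell=\lfloor d/3\rfloor\ge d/4,\qquad \kappa=\alpha K/1000,\qquad \delta=1/(1+2\kappa),
\]
and choose $b'\ne b$ in $I$ with $D(b,b')\le1-\delta$. Encode three symbols as pairs of coordinates:
\[
+1\mapsto(b,a),\qquad -1\mapsto(a,b),\qquad *\mapsto(a,a).
\]
The two sign encodings also appear in \cite[Section~9.1]{AV}. The divergence from a sign to itself is $0$, to $*$ it is $1$, and to the opposite sign it is more than $\mu$.

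\paragraph{The data.}
For each $i\in[n]$, independently draw a \emph{pattern} $s_i\in\{+1,-1,*\}^\ell$, whose entries are independently a uniform sign with probability $\delta$ and $*$ otherwise. Also draw an independent uniform \emph{label} $x_i\in\{b,b'\}^\ell$. The point $p_i$ is the encoding of $s_i$ followed by $x_i$, padded with $b$'s to length $d$.

\paragraph{The query.}
A \emph{completion} of a pattern replaces each $*$ by a sign. Pick a uniform $i\in[n]$ and a uniform completion $q\in\cube$ of $s_i$. The query point, which we also call $q$, is the encoding of $q$ padded with $b$'s to length $d$.

\medskip
The following observation, immediate from the definitions, is what lets us avoid directed noise:
\begin{equation}\label{eq:sym}
\text{two independent uniform completions of one random pattern are $\delta$-correlated.}
\end{equation}

\begin{lemma}\label{lem:gap}
With probability at least $1-\alpha/2$, the only $c$-approximate nearest neighbor of $q$ is $p_i$.
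\end{lemma}
\begin{proof}
The wildcards of $s_i$ contribute $(1-\delta)\ell$ to $D(q,p_i)$ in expectation, and the label contributes at most $(1-\delta)\ell$. So $\E D(q,p_i)\le2(1-\delta)\ell=4\kappa\delta\ell$. By Markov's inequality, $c\,D(q,p_i)<\mu\delta\ell/4$ except with probability $16c\kappa/\mu\le\alpha/4$.

For $j\ne i$, each entry of $s_j$ is opposite to that of $q$ independently with probability $\delta/2$. By the Chernoff bound there are at least $\delta\ell/4$ such entries, and hence $D(q,p_j)\ge\mu\delta\ell/4$, except with probability $e^{-\delta\ell/16}$. This is at most $n^{-2}$, because
\[
32(1+2\kappa)\ln n\le\frac{32d}{200}+\frac{64d}{1000}\le\ell .
\]
The total failure probability is at most $\alpha/4+1/n\le\alpha/2$.
\end{proof}

\section{Sampling The Cells}\label{sec:sample}

Fix any probe sets $\Gamma(q)\subseteq[m]$ of size at most $r$, for $q\in\cube$. Let $N\ge2$ be an integer, and put
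\[
\lambda=(N/2)^{\kappa/r}.
\]
Suppose we keep each cell with probability $1/\lambda$, and give $q$ weight $\lambda^{|\Gamma(q)|}$ if all its cells are kept and weight $0$ otherwise. Each weight has mean $1$, and the product of the weights of $q$ and $q'$ has mean $\lambda^{|\Gamma(q)\cap\Gamma(q')|}$. The obstacle to a second moment bound is therefore overlap between probe sets.

We remove the overlap by keeping a small \emph{core} $F\subseteq[m]$ outright. Write $\Gamma_F(q)=\Gamma(q)\setminus F$. The first lemma expresses the uniform distribution on queries as a mixture of densities $\nu_F$, under each of which the sets $\Gamma_F(q)$ rarely meet any given $r$ cells.

\begin{lemma}\label{lem:core}
There are a distribution $\pi$ on subsets of $[m]$, and positive functions $\nu_F$ on $\cube$ for $F\subseteq[m]$, such that:
\begin{enumerate}
\item[(i)] $\E_{F\sim\pi}\,\nu_F(q)=1$ for all $q$, and $\E_q\,\nu_F(q)\le1$ for all $F$;
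\item[(ii)] $\E_q\bigl[\nu_F(q)\lambda^{|\Gamma_F(q)\cap G|}\bigr]\le1+1/N$ for all $F$ and all $G\subseteq[m]$ with $|G|\le r$;
\item[(iii)] $\nu_F(q)\lambda^{|\Gamma_F(q)|}\le\lambda^r\nu_\emptyset(q)$ for all $F$ and $q$;
\item[(iv)] $|F|\le2Nr^2\ln\lambda$ for all $F$ in the support of $\pi$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\tau=(1+1/N)^{-1/r}$ and $g_F(q)=\tau^{|F|}\lambda^{-|\Gamma_F(q)|}>0$. By compactness, we can choose $\pi$ to maximize $\E_q\ln Z(q)$, where $Z(q)=\E_{F\sim\pi}\,g_F(q)$. Put $\nu_F=g_F/Z$.

The first part of (i) holds by definition. If we move $\pi$ towards the point mass at $F$, the derivative of the objective is $\E_q[(g_F-Z)/Z]=\E_q\nu_F-1$. This cannot be positive, which gives the second part.

For (ii), note that $\nu_F(q)\lambda^{|\Gamma_F(q)\cap G|}=\tau^{-|G\setminus F|}\nu_{F\cup G}(q)$, whose mean is at most $\tau^{-r}$ by (i).

Next, $\nu_F(q)\lambda^{|\Gamma_F(q)|}=\tau^{|F|}/Z(q)\le\tau^{|F|}\lambda^r\nu_\emptyset(q)$. This gives (iii), and also $\E_q\nu_F\le\tau^{|F|}\lambda^r$. The two parts of (i) force $\E_q\nu_F=1$ on the support of $\pi$. There we get $|F|\le r^2\ln\lambda/\ln(1+1/N)$, which implies (iv).
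\end{proof}

\begin{lemma}\label{lem:sample}
There is a random pair $(R,W)$, with $R\subseteq[m]$ and $W:\cube\to[0,\infty)$, such that:
\begin{enumerate}
\item[(a)] $W(q)=0$ unless $\Gamma(q)\subseteq R$;
\item[(b)] $\E\,W(q)=1$ for every $q$;
\item[(c)] $\E[W(q)W(q')]\le2$ when $q,q'$ are $\delta$-correlated and independent of $W$;
\item[(d)] $\E|R|\le m/\lambda+2N^2r^2\ln\lambda$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $R_0$ contain each cell independently with probability $1/\lambda$, and independently draw $F_1,\dots,F_N$ from $\pi$. Put $R=R_0\cup F_1\cup\dots\cup F_N$ and
\[
W=\frac1N\sum_{t=1}^N W_{F_t},\qquad\text{where}\quad
W_F(q)=\nu_F(q)\,\lambda^{|\Gamma_F(q)|}\,\one[\Gamma_F(q)\subseteq R_0].
\]
Then (a) is clear, (b) follows from (i), and (d) follows from (iv). For (c), define for fixed $q,q'$
\[
H(q,q')=\E[W(q)W(q')]-(1-1/N).
\]
We check that $S_1(H)\le\lambda^r$, that $S_0(H)\le2/N$, and that $H$ is completely positive. Corollary~\ref{cor:kernel} then gives $S_\delta(H)^{1+\kappa}\le(2/N)^\kappa\lambda^r=1$, and (c) follows.

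\emph{Equal queries.} By (iii), $W\le\lambda^r\nu_\emptyset$. So $\E[W(q)^2]\le\lambda^r\nu_\emptyset(q)$ by (b), and $S_1(H)\le\lambda^r$ by (i).

\emph{Independent queries.} For any fixed $F$ and $F'$,
\begin{equation}\label{eq:pair}
\E_{R_0}[W_F(q)W_{F'}(q')]=\nu_F(q)\,\nu_{F'}(q')\,\lambda^{|\Gamma_F(q)\cap\Gamma_{F'}(q')|}.
\end{equation}
Average this over $q$ using (ii) with $G=\Gamma_{F'}(q')$, and then over $q'$ using (i). The result is at most $1+1/N$. This applies to all $N^2$ terms of $W(q)W(q')$, so $S_0(H)\le2/N$.

\emph{Complete positivity.} With $F,F'$ drawn independently from $\pi$,
\[
H(q,q')=\frac1N\,\E[W_F(q)W_F(q')]+\Bigl(1-\frac1N\Bigr)\bigl(\E[W_F(q)W_{F'}(q')]-1\bigr).
\]
The first term is completely positive as it stands. For the second, substitute the binomial identity $\lambda^{|A|}=\sum_{G\subseteq A}(\lambda-1)^{|G|}$ into \eqref{eq:pair} to get
\[
\E[W_F(q)W_{F'}(q')]=\sum_{G\subseteq[m]}(\lambda-1)^{|G|}f_G(q)f_G(q'),\qquad
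f_G(q)=\E_{F\sim\pi}\bigl[\nu_F(q)\one[G\subseteq\Gamma_F(q)]\bigr].
\]
The term $G=\emptyset$ equals $1$ by (i), and every other term is completely positive.
\end{proof}

\section{From sampling to a lower bound}\label{sec:lower}

Fix a data structure as in Theorem~\ref{thm:main}. Let $\Gamma(q)$ be its probe sets and $\mathcal A(q)$ its output. On the distribution of Section~\ref{sec:hard}, Lemma~\ref{lem:gap} gives
\begin{equation}\label{eq:succ}
\Pr[\mathcal A(q)=p_i]\ge\alpha/2.
\end{equation}

\begin{lemma}\label{lem:count}
If $(R,W)$ satisfies (a), (b) and (c), then $w\,\E|R|\ge n(\alpha^2\ell/8-1)$.
\end{lemma}
\begin{proof}
Since $\Gamma$ does not depend on the data, we may draw $(R,W)$ independently of the data. Writing $\E_{q\mid s_i}$ for the average over completions of $s_i$, let
\[
Y_i=\E_{q\mid s_i}[W(q)],\qquad X_i=\E_{q\mid s_i}\bigl[W(q)\one[\mathcal A(q)=p_i]\bigr]\le Y_i .
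\]
Take expectations over the data, $(R,W)$ and a uniform $i$. Then $\E X_i\ge\alpha/2$ by (b) and \eqref{eq:succ}, and $\E Y_i^2\le2$ by (c) and \eqref{eq:sym}.

We now guess the labels. For each $i$, draw a completion $q_i$ of $s_i$ with probability proportional to $W$, and guess that $x_i$ is the label part of $\mathcal A(q_i)$. If $Y_i=0$ or the output is malformed, guess a fixed label. Given the data and $(R,W)$, the guess is right with probability at least $X_i/Y_i$, where $0/0=0$. By Cauchy--Schwarz,
\[
\alpha^2/4\le(\E X_i)^2\le\E[X_i/Y_i]\;\E[X_iY_i]\le2\,\E[X_i/Y_i].
\]
So the number $C$ of right guesses satisfies $\E C\ge\alpha^2n/8$.

On the other hand, condition on $R$, $W$, the patterns and the $q_i$. All of these were drawn without reference to the labels, which therefore remain independent and uniform. By (a), the vector of guesses is determined by the contents of the cells in $R$, so it lies in a fixed list of at most $2^{w|R|}$ vectors. If $C_y$ counts the right guesses in a fixed vector $y$, then $\E\,2^{\ell C_y}=(2-2^{-\ell})^n\le2^n$. Summing over the list and using Jensen's inequality, we have under this conditioning
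\[
2^{\ell\,\E C}\le\E\,2^{\ell C}\le2^{w|R|+n}.
\]
Taking logarithms and removing the conditioning gives $\ell\alpha^2n/8\le w\,\E|R|+n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The right side in Lemma~\ref{lem:count} is at least $(\alpha^2/32-o(1))dn$. If $r>K\ln n$, then $n^{\gamma K/r}\le e^\gamma<1.001$, and it suffices to apply that lemma with $R=[m]$ and $W\equiv1$.

Otherwise, use the pair from Lemma~\ref{lem:sample} with $N=\lceil2n^{\beta/3}\rceil$, so that $\lambda\ge n^{\gamma K/r}$. We obtain
\[
\frac{mw}{\lambda}+2N^2r^2w\ln\lambda\ \ge\ \Bigl(\frac{\alpha^2}{32}-o(1)\Bigr)dn .
\]
Since $r\le K\ln n$ and $r\ln\lambda=\kappa\ln(N/2)$, the second term on the left is $O(n^{2\beta/3}K^2w\ln^2n)$. This is $o(dn)$ by the condition on $w$. Hence $mw\ge\frac{\alpha^2}{40}dn\lambda$ for large $n$.
\end{proof}

\section{Comments on the Bregman cube and Partial Match}\label{sec:comments}

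\paragraph{The Bregman cube.}
The third value $b'$ serves only to give every point $\Omega(d)$ bits of label when $K$ is small. To stay inside the cube $\{a,b\}^d$, take $b'=a$ and shorten the labels to length $h=\lfloor(1-\delta)\ell\rfloor$. A label still costs at most $(1-\delta)\ell$, so Lemma~\ref{lem:gap} is unchanged, and Lemma~\ref{lem:count} holds with $h$ in place of $\ell$.

Suppose $Kd$ exceeds a sufficiently large constant depending on $\alpha$. Then $\alpha^2h/8-1=\Omega(\min(1,K)\,d)$. The error term in the last proof is still negligible, because $K^2w\le\min(1,K)\,dn^{1-\beta}$. So on the cube
\[
mw=\Omega\bigl(\min(1,K)\,d\,n^{1+\gamma K/r}\bigr).
\]
For $K=\eps<1$ this is the bound of \cite[Theorem~8.1]{AV}. For $K\ge1$ it matches Theorem~\ref{thm:main} up to a constant factor.

\paragraph{Partial Match.}
In the cube instance, read $a$ as $0$ and $b$ as $1$, and take $K=d/\ln n$. The query always dominates $p_i$ coordinatewise. By the proof of Lemma~\ref{lem:gap}, it dominates no other point, except with probability $1/n$. So \eqref{eq:succ} also holds for a data structure that reports a dominated point with probability $\alpha$. For $d\ge200\ln n$ and $d,w=n^{o(1)}$, a non-adaptive such structure therefore needs $\Omega(dn\,2^{\Omega(d/r)})$ bits. In particular, it needs $\Omega(d)$ probes in linear space.

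\section{Open Questions}

Our sample is drawn independently of the data, which is possible only because the probe sets are fixed in advance. Does Theorem~\ref{thm:main} hold for adaptive data structures over the whole range of $K$ and $r$? One may also ask whether the factor $(1+K)^2$ in the condition on $w$ can be lowered to $1+K$. This matters only when $K$ is at least polynomial in $n$.

\appendix
\section{Proof of Theorem~\ref{thm:bb}}\label{app}

This is the textbook argument; see \cite[Chapters~9 and~10]{OD}.

\begin{proof}
Let $t=1+\delta\in[1,2]$, and first let $\ell=1$. If $f$ or $g$ vanishes identically there is nothing to prove. Otherwise, scale them so that $f(z)=1+uz$ and $g(z)=1+vz$ with $|u|,|v|\le1$. By Cauchy--Schwarz,
\[
\E[f(q)g(q')]=1+\delta uv\le(1+\delta u^2)^{1/2}(1+\delta v^2)^{1/2}.
\]
Since $t/2\le1$ and every coefficient $\binom{t}{2k}$ is nonnegative,
\[
(1+\delta u^2)^{t/2}\le1+\binom t2u^2\le\sum_{k\ge0}\binom t{2k}u^{2k}=\frac{(1+u)^t+(1-u)^t}2=\|f\|_t^t .
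\]
The same holds for $g$, which settles the case $\ell=1$.

For $\ell>1$, condition on the first coordinates $z,z'$ of $q,q'$. By induction, the conditional expectation is at most $\|f(z,\cdot)\|_t\,\|g(z',\cdot)\|_t$. Now apply the case $\ell=1$ to the functions $z\mapsto\|f(z,\cdot)\|_t$ and $z'\mapsto\|g(z',\cdot)\|_t$, whose $t$-norms are $\|f\|_t$ and $\|g\|_t$.
\end{proof}

\end{document}
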